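\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Kk}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\inn}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}

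\title{Boundary values of hyperbolic harmonic morphisms\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
For $3\le m\le7$, we characterize the real-analytic functions on a domain of $\RR^m$ which are \emph{boundary values at infinity of complex-valued harmonic morphisms} on hyperbolic $(m+1)$-space. They are the solutions of $\lfloor m/2\rfloor$ explicit differential equations; for $m=6$ the result is local and holds away from a nowhere dense set. We then show that this criterion fails for $m=8$.
\end{quote}

\section*{Introduction}

A \emph{harmonic morphism} pulls back local harmonic functions to harmonic functions. Equivalently, it is a horizontally weakly conformal harmonic map (Fuglede 1978, Ishihara 1979). Let $m\ge3$, and realize hyperbolic space as $\{(x_0,x):x_0>0,\ x\in\RR^m\}$. Write $\na$ and $\Delta$ for the Euclidean operators in $x$. All inner products, and the squares $|\cdot|^2$, will be complex bilinear. A complex-valued function $\phi$ is then a hyperbolic harmonic morphism if and only if
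\begin{equation}\label{hm}
L\phi:=\pa_0^2\phi-\frac{m-1}{x_0}\,\pa_0\phi+\Delta\phi=0,
\qquad
\kappa(\phi):=(\pa_0\phi)^2+|\na\phi|^2=0 .
\end{equation}
Let $A\subset\RR^m$ be open and connected. By an \emph{extension} of $f:A\to\CC$ we mean a continuous function on a neighbourhood of $A$ in $[0,\infty)\times A$ which equals $f$ on $A$ and satisfies \eqref{hm} for $x_0>0$. Extensions with the same germ along $A$ are identified.

Baird and Wood (1998; 2003, Section 13) proved that, when $m=3$, every real-analytic horizontally conformal submersion has an extension. Baird and Pantilie (2009) generalized this to real-analytic conformal $3$-manifolds and their anti-self-dual Einstein fillings. Both proofs rest on four-dimensional twistor theory.

Here we let $m$ vary. The first equation in \eqref{hm} determines the expansion $\phi=\sum x_0^{2j}f_j+\cdots$ below order $m$, and with it the expansion $\kappa(\phi)=\sum x_0^{2j}E_j+\cdots$. Explicitly, for $2j<m$,
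\[
f_0=f,\quad f_j=\frac{\Delta f_{j-1}}{2j(m-2j)},\qquad
E_j(f)=\sum_{a+b=j}\inn{\na f_a,\na f_b}+4\sum_{\substack{a+b=j+1\\ a,b\ge1}}ab\,f_af_b .
\]
With $\rho=\Delta f/(m-2)$, the first three expressions are
\begin{gather*}
E_0=|\na f|^2,\qquad E_1=\inn{\na f,\na\rho}+\rho^2,\\
4(m-4)E_2=\inn{\na f,\na\Delta\rho}+4\rho\Delta\rho+(m-4)|\na\rho|^2 .
\end{gather*}

We prove that, \emph{for $m\le7$, the equations $E_j(f)=0$, $2j\le m-2$, characterize the real-analytic boundary values} (Theorem \ref{main}). Critical points are allowed, so the case $m=3$ is the existence theorem of Baird and Wood without the hypothesis of submersivity. For $m\neq6$ the extension exists along the whole of $A$. For $m=6$ it exists near each point of a dense open subset, and need not exist elsewhere. One would like the same criterion in every dimension, but \emph{it is false for $m=8$}, even on small open sets (Theorem \ref{eight}).

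In Sections \ref{s:exp}--\ref{s:shear} we derive the equations and interpret them in terms of the shear of the complexified level sets of $f$. In Sections \ref{s:env}--\ref{s:fol} we give two constructions of extensions, which are combined in Section \ref{s:main}. Section \ref{s:eight} treats dimension eight. The examples of Section \ref{s:ex} show that none of the equations follows from the preceding ones, and that the exception for $m=6$ is needed. Further attributions are collected in `Notes and comments'.

\section{Expansions at infinity}\label{s:exp}

For a function $u$ of $x$ we have $L(x_0^\la u)=\la(\la-m)x_0^{\la-2}u+x_0^\la\Delta u$. For analytic $u$, put
\[
S_\la u=\sum_{k\ge0}c_k\,x_0^{\la+2k}\Delta^ku,\qquad
c_0=1,\quad c_k=-\frac{c_{k-1}}{(\la+2k)(\la+2k-m)} .
\]
For $\la$ near $m$, and for $\la=0$ when $m$ is odd, $|c_k|\le K^k/(k!)^2$ for some constant $K$. By Cauchy's estimates the series converges for small $x_0$, locally uniformly, and $LS_\la u=\la(\la-m)x_0^{\la-2}u$. Set $\Nn g=S_mg$, and
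\[
\Dd f=S_0f\quad(m\text{ odd}),\qquad
\Dd f=\sum_{2j<m}x_0^{2j}f_j-\frac1m\frac{\pa}{\pa\la}\Big|_{\la=m}S_\la(\Delta f_{m/2-1})\quad(m\text{ even}).
\]
Both $\Nn g$ and $\Dd f$ are annihilated by $L$. For even $m$, $\Dd f$ is the sum of an analytic function and $(\log x_0)\,\Nn g_*$, where $g_*$ is a non-zero constant multiple of $\Delta^{m/2}f$.

\begin{proposition}\label{nec}
Let $\phi$ be an extension of a real-analytic function $f$.

{\rm(i)} We have $\phi=\Dd f+\Nn g$ with $g$ real analytic. The function $\phi$ continues analytically across $A$, and $E_j(f)=0$ for $2j<m$.

{\rm(ii)} If $m$ is odd, then $-m^2g^2$ is the coefficient of $x_0^{2m-2}$ in $\kappa(\Dd f)$. Hence the only extensions of $f$ are $\phi(\pm x_0,x)$.
\end{proposition}

\begin{proof}
The function $v=x_0^{-m}(\phi-\Dd f)$ satisfies $\pa_0^2v+(m+1)x_0^{-1}\pa_0v+\Delta v=0$. So $v(\|\eta\|,x)$ is harmonic in $(\eta,x)\in\RR^{m+2}\times\RR^m$ for small $\eta\ne0$, and it is $o(\|\eta\|^{-m})$ locally uniformly. Cutting off a test function at $\|\eta\|=\epsilon$ produces an error $\epsilon^{-2}o(\epsilon^{-m})\epsilon^{m+2}\to0$. The singularity is therefore removable, so $v$ is analytic and even in $x_0$. Comparing Taylor coefficients gives $\phi=\Dd f+\Nn g$ with $g=v(0,\cdot)$.

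Now $\kappa(\Nn g)=m^2g^2x_0^{2m-2}+\cdots$. For even $m$, the coefficient of $(\log x_0)^2$ in $\kappa(\phi)$ is $\kappa(\Nn g_*)$, so $g_*=0$. Thus $\phi$ is analytic, and the coefficient of $x_0^{2j}$ in $\kappa(\phi)$ is $E_j$ for $2j<m$. For odd $m$, the even part of $\kappa(\phi)$ is $\kappa(\Dd f)+\kappa(\Nn g)$, which gives (ii).
\end{proof}

From now on $f$ is non-constant, and is continued holomorphically to a connected open set $\Aa\subset\CC^m$. A \emph{local extension} at $x\in\Aa$ is a holomorphic solution of \eqref{hm} near $(0,x)$ which equals $f$ when $x_0=0$. By comparison of Taylor coefficients, it too has the form $\Dd f+\Nn g$, with no logarithm, and for odd $m$ the formula for $g^2$ holds.

\section{The shear of a level set}\label{s:shear}

Put $n=m-2$, $Z=\na f$ and $H=\Hess f$, and suppose that $E_0=0$. Differentiation gives $HZ=0$ and $\pa_ZH=-H^2$. Where $Z\ne0$, the operator $H$ acts on the $n$-dimensional \emph{screen} $Z^\perp/\CC Z$ as $\rho I+\si$, with $\si$ self-adjoint and trace-free. We call $\si$ the \emph{shear}.

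\begin{lemma}\label{nil}
The equation $E_1=0$ holds if and only if the shear is everywhere nilpotent.
\end{lemma}

\begin{proof}
We have $\tr H^k=\tr(\rho I+\si)^k$ and $\pa_Z\tr H^k=-k\tr H^{k+1}$. The case $k=1$ gives $nE_1=-\tr\si^2$. If $\pa_Z\rho=-\rho^2$, induction gives $\tr H^k=n\rho^k$ for all $k$.
\end{proof}

Assume, until the end of Section \ref{s:fol}, that $E_0=E_1=0$. For $m=3$ the second equation is automatic.

Near a regular point, choose linear coordinates $(t,y,u)\in\CC\times\CC^n\times\CC$ in which the quadratic form is $|y|^2-2tu$ and $\pa_uf\ne0$. A level set is then a graph $u=U(t,y)$. \emph{In calculations along a single level set we use $f'=U-u$ in place of $f$.} This multiplies $Z,\rho,\si$ by a common non-zero factor, so $f'$ also satisfies $E_0=E_1=0$.

Identify $Y\in\CC^n$ with the tangent vector $(0,Y,\pa_YU)$; this identifies $\CC^n$ isometrically with the screen. Then $Z=(1,\na_yU,\frac12|\na_yU|^2)$, and
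\begin{equation}\label{slice}
\Hess_yU=\rho I+\si,\qquad \pa_YZ=\rho Y+\si Y .
\end{equation}
Let $C$ be the symmetric tensor of third $y$-derivatives of $U$, and write $\rho_Y=\pa_Y\rho$.

\begin{lemma}\label{E2}
If $m\ge5$ and $E_2(f)=0$, then $|C|^2=3n|\na_y\rho|^2$.
\end{lemma}

\begin{proof}
We first show that $E_2(f')=0$. The function $\phi=f+x_0^2f_1+x_0^4f_2$ satisfies $L\phi=O(x_0^4)$ and $\kappa(\phi)=O(x_0^6)$. Write its level set $\phi=c$ as the zero set of $\phi'=\widetilde U(x_0^2,t,y)-u=\mu(\phi-c)$. Both $\kappa(\phi')$ and $L\phi'$ are independent of $u$. With $\kappa(\cdot,\cdot)$ the polarization of $\kappa$, we have on the level set
\[
\kappa(\phi')=\mu^2\kappa(\phi),\quad L\phi'=\mu L\phi+2\kappa(\mu,\phi),\quad
0=\pa_u\bigl(\mu^2\kappa(\phi)\bigr)+2\mu\,(\pa_u\phi)\,\kappa(\mu,\phi).
\]
Hence $L\phi'=O(x_0^4)$ and $\kappa(\phi')=O(x_0^6)$, so $E_2(f')=0$.

Subtracting $\Delta E_1=0$ from $4(m-4)E_2=0$ gives $\tr\bigl((H-\rho I)\Hess\rho\bigr)+2|\na\rho|^2=0$. For $f'$, only $y$-derivatives contribute, so $\tr(\si\Hess_y\rho)=-2|\na_y\rho|^2$. Finally,
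\[
0=\tfrac12\Delta_y\tr\si^2=|C|^2-n|\na_y\rho|^2+n\tr(\si\Hess_y\rho).\qedhere
\]
\end{proof}

A nilpotent self-adjoint operator is an orthogonal sum of \emph{chains} $e_1,\dots,e_l$, with
\[
\si e_1=0,\qquad \si e_i=e_{i-1},\qquad \inn{e_i,e_j}=\delta_{i+j,l+1}
\]
(Gantmacher 1959, Chapter XI). The list of lengths is its \emph{type}. Call a point of $\Aa$ \emph{generic} if $Z\ne0$ and every power of $\si$ has maximal rank there. The other points form a proper analytic subset. On the generic set the type is constant, and the chains can locally be chosen holomorphically.

For vectors $e,e'$ of such a frame, put $\Ga_Y(e,e')=\inn{\pa_Ye,e'}=-\Ga_Y(e',e)$. Differentiating the constant $\inn{\si e,e'}$ gives
\begin{equation}\label{cod}
C(e,e',Y)=\rho_Y\inn{e,e'}-\Ga_Y(e,\si e')-\Ga_Y(e',\si e).
\end{equation}
We abbreviate $e_i$ to $i$ in subscripts and arguments. By \eqref{cod} and the skew-symmetry of $\Ga$,
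\begin{align}
C(e,e',Y)&=\rho_Y\inn{e,e'}&&(e,e'\in\ker\si),\label{ker}\\
\textstyle\sum_{i+j=k}C_{ijY}&=l\,\rho_Y\,\delta_{k,l+1}&&(2\le k\le l+1),\label{chain}
\end{align}
where the sum is taken within one chain of length $l$. In particular, $C_{11Y}=C_{12Y}=0$ if $l\ge3$.

\begin{lemma}\label{types}
At generic points the following hold.

{\rm(i)} The differential $d\rho$ vanishes on $\ker\si$ if there is a chain of length $2$, if there are two chains of length $1$, or if the type is $(3)$, $(4)$ or $(5)$.

{\rm(ii)} If $E_2=0$, the same is true for the types $(3,1)$ and $(4,1)$.

{\rm(iii)} For type $(5)$, $C_{133}=0$, $C_{233}=-C_{134}=\rho_2$ and $C_{144}=-C_{234}$. If $E_2=0$, then also $C_{135}+C_{234}=\rho_3$ and $C_{333}=3\rho_3$.
\end{lemma}

\begin{proof}
(i) Let $e\in\ker\si$. A chain of length $2$ gives $\rho_e=C(e_1,e_2,e)=\rho_2\inn{e,e_1}=0$. A chain $e_0$ of length $1$ gives $\rho_e=C(e_0,e_0,e)=\rho_0\inn{e,e_0}$, so two such chains give $\rho_e=0$. For a single chain, $l\rho_1=\sum_{i+j=l+1}C_{1ij}$. This vanishes for $l=3,4$, and equals $C_{133}$ for $l=5$. In the last case \eqref{chain} gives $2C_{133}=-C_{223}=C_{124}=0$.

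(ii) Let $e_0$ be the short chain. Then $\rho_1=0$, $C_{00Y}=\rho_Y$ and $C_{01Y}=0$. For type $(3,1)$, \eqref{chain} gives $C_{022}=3\rho_0$ and $C_{222}=3\rho_2$. Only the indices $0$ and $2$ contribute to $|C|^2$, and
\[
|C|^2=28\rho_0^2+12\rho_2^2,\qquad |\na_y\rho|^2=\rho_0^2+\rho_2^2 .
\]
For type $(4,1)$, \eqref{chain} gives $C_{022}=C_{222}=0$, $C_{023}=2\rho_0$, $C_{223}=2\rho_2$, $C_{133}=-\rho_2$, $C_{224}=-2C_{134}$ and $C_{134}+C_{233}=2\rho_3$. The components with three, two, one and no zero indices contribute, in that order,
\[
|C|^2=\rho_0^2+6\rho_2\rho_3+24\rho_0^2+24\rho_2\rho_3,
\]
while $|\na_y\rho|^2=\rho_0^2+2\rho_2\rho_3$. In both cases Lemma \ref{E2} forces $\rho_0=0$.

(iii) By \eqref{chain}, the components with index sum at most $7$ vanish, the first assertions hold, and
\[
C_{224}=2\rho_2,\qquad C_{225}=-2C_{135},\qquad C_{145}=-C_{235}.
\]
The index sums $8$ and $10$ therefore contribute $6\rho_2(2C_{145}+2C_{244}+C_{334})=30\rho_2\rho_4$ to $|C|^2$. With $\tau=C_{135}+C_{234}$, the index sum $9$ contributes $6\tau^2+C_{333}^2$, and $C_{333}=5\rho_3-2\tau$. Hence $|C|^2-15|\na_y\rho|^2=10(\tau-\rho_3)^2$, and Lemma \ref{E2} applies.
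\end{proof}

\section{Envelopes of null hyperplanes}\label{s:env}

Give $V=\CC\times\CC^m\times\CC$ the quadratic form $s(a,x,b)=|x|^2-2ab$, with Laplacian $\Box$. Put
\[
X(x_0,x)=\bigl(1,\,x,\,\tfrac12(x_0^2+|x|^2)\bigr),
\]
so that $s(X)=-x_0^2$, and $X/x_0$ parametrizes the hyperboloid. If $\Phi$ is homogeneous of degree $0$ on an open subset of $V$ and $\phi=\Phi\circ X$, then
\[
L\phi=(\Box\Phi)\circ X,\qquad \kappa(\phi)=|\na\Phi|^2\circ X .
\]
On $x_0=0$, write $\hat v=dX(v)$ and $P=\hat Z-\rho X$. By \eqref{slice} and $E_1=0$, along a level set we have
\begin{equation}\label{dP}
\pa_ZP=-\rho P,\qquad \pa_YP=\widehat{\si Y}-\rho_YX .
\end{equation}

Let $Q(c,z_1,\dots,z_k)$ be a holomorphic family of null vectors, and denote its derivatives by subscripts. Put $T=\spn\{Q,Q_1,\dots,Q_k\}$. For $\xi\in T^\perp$, put
\[
h_\xi=\bigl(\inn{\xi,Q_{ij}}\bigr),\qquad p(\xi)=\det h_\xi,\qquad \la=\inn{\xi,Q_c}.
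\]
Note that $Q\in T^\perp$ and $h_Q=-(\inn{Q_i,Q_j})$.

\begin{lemma}\label{env}
Near a solution with $\la p\ne0$, the equations $\inn{\xi,Q}=\inn{\xi,Q_i}=0$ determine $(c,z)$ as holomorphic functions of $\xi\in V$, homogeneous of degree $0$. The function $\Phi=c$ satisfies
\[
\na\Phi=-Q/\la,\qquad \Box\Phi=-\pa_Qp/(\la p).
\]
\end{lemma}

\begin{proof}
The Jacobian is $\la p$. Differentiating the equations gives $\la\na c=-Q$ and
\[
Q_i+\inn{\xi,Q_{ic}}\na c+\textstyle\sum_j(h_\xi)_{ij}\na z_j=0.
\]
So $c$, $z$ and $\la$ have zero derivative along $Q$, and the matrix $(\inn{\na z_i,Q_j})$ is $h_\xi^{-1}h_Q$. Taking the divergence of $\la\na c=-Q$ gives $\la\Box\Phi=-\tr(h_\xi^{-1}h_Q)=-\pa_Qp/p$.
\end{proof}

\begin{proposition}\label{even}
Let $m\ge4$. Suppose that $\si^2=0$, or that the type is $(3,1,\dots,1)$ or $(4,1,\dots,1)$ with at least one $1$. For the types $(3,1)$ and $(4,1)$, suppose also that $E_2=0$. Then $f$ has a local extension, even in $x_0$, at every generic point.
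\end{proposition}

\begin{proof}
Let $k$ be the rank of $\si$. By Lemma \ref{types} and \eqref{dP}, the map $x\mapsto(f,[P])$ has constant rank $k+1$. So $P$ is proportional to $Q(f,z)$ for a submersion $(f,z_1,\dots,z_k)$. Moreover $X\in T^\perp$, and $T/\CC Q$ is isometric to $\im\si$.

Differentiate $\inn{X,Q}=\inn{X,Q_i}=0$. At $\xi=X$ this shows that $\la\ne0$, and that $h_X$ is a non-zero multiple of the non-degenerate form $\inn{Y,\si Y'}$ on $\CC^n/\ker\si$. Lemma \ref{env} thus gives a function $\Phi$ with null gradient which extends $f$. It remains to show that $\pa_Qp=0$ on $T^\perp$.

The form $h_Q$ is a multiple of $\inn{\si Y,\si Y'}$, so this is clear if $\si^2=0$. In general $h_X^{-1}h_Q$ is nilpotent, so $\pa_Qp$ vanishes at $X$. As $x$ ranges over a fibre of $(f,z)$, the multiples of $X$ fill an open subset of the null cone of $T^\perp$, since both have dimension $m-k$. The rank of $s|_{T^\perp}$ is $m-k-\dim(\im\si\cap\ker\si)$, which is $2$ plus the number of chains of length $1$. Hence $s|_{T^\perp}$ is irreducible, and it divides $\pa_Qp$, which has degree $k-1$. This settles the case $k=2$.

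If $k=3$, then $\pa_Qp$ is a constant multiple of $s$, so $\pa_Q^2p=0$. Choose a basis in which the only non-zero entries of the rank-two form $h_Q$ are $(h_Q)_{23}=(h_Q)_{32}=1$. Then $\pa_Q^2p=-2h_{11}$, so $h_{11}=0$ and $\pa_Qp=2h_{12}h_{13}$. As $s$ is irreducible, this product vanishes.
\end{proof}

\section{Foliations by null subspaces}\label{s:fol}

Let $W$ be a holomorphic family of $w$-dimensional null subspaces of $V$, parametrized by a manifold $B$ of dimension $w$. For $Y\in T_bB$ and $\xi\in W_b^\perp$, the formulae
\[
\om_Y(v,v')=\inn{\pa_Yv,v'},\qquad \al_Y(v)=\inn{\pa_Yv,\xi}
\]
define a skew form and a linear form on $W_b$. They do not depend on how $v$ is extended to a section.

\begin{lemma}\label{crit}
Let $\beta$ be a holomorphic map from an open subset of $V$ to $B$ with $\xi\perp W_{\beta(\xi)}$. Let $\bar f$ be a holomorphic function on $B$ with $d\bar f\ne0$, and put $\Phi=\bar f\circ\beta$. Then $\na\Phi$ is null. Given $\xi$, let $Y_2,\dots,Y_w$ be a basis of $\ker d\bar f$ at $\beta(\xi)$. Then the $\al_{Y_i}$ are independent, and $\Box\Phi(\xi)=0$ provided that
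\begin{equation}\label{star}
\om_{Y_j}\text{ vanishes on the plane }\textstyle\bigcap_{i\ge2,\,i\ne j}\ker\al_{Y_i}\qquad(j=2,\dots,w).
\end{equation}
\end{lemma}

\begin{proof}
Take coordinates $b^1=\bar f,b^2,\dots,b^w$ with $\pa_j=Y_j$ at the point, and a frame $v_i$ of $W$. Differentiating $\inn{\xi,v_i}=0$ gives
\[
v_i+\textstyle\sum_j\inn{\xi,\pa_jv_i}\na b^j=0.
\]
So the matrix $(\inn{\xi,\pa_jv_i})$ is invertible and every $\na b^j$ lies in $W$. Choose the frame so that this matrix is the identity at $\xi$. Taking the divergence gives $\Box b^1=2\sum_{j\ge2}\om_{Y_j}(v_1,v_j)$, and $v_1,v_j$ span the plane in \eqref{star}.
\end{proof}

For the types $(1)$, $(3)$, $(3,2)$, $(4)$ and $(5)$, define a subbundle of the screen over the generic set by $\Kk=\sum_k(\ker\si^k\cap\im\si^k)$. It is spanned by the first $\lfloor l/2\rfloor$ vectors of each chain. When $m=4$, let $\Kk$ be any holomorphic null line subbundle annihilated by $\si$. Let $\Pi$ be the inverse image of $\Kk$ in $Z^\perp$. It is null, of the maximal dimension $\lfloor m/2\rfloor$.

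\begin{lemma}\label{fol}
The distribution $\Pi$ is tangent to a foliation by open subsets of affine subspaces.
\end{lemma}

\begin{proof}
We first show that $\Ga_Y(e,e')=0$ for $Y,e\in\Kk$ and $e'\in\Kk^\perp$. This is trivial for $m\le4$. For the types $(3)$ and $(3,2)$ we have $\Kk=\ker\si$ and $\Kk^\perp=\im\si$, and \eqref{cod}, \eqref{ker} and Lemma \ref{types} give
\[
\Ga_Y(e,\si e'')=\rho_Y\inn{e,e''}-\rho_{e''}\inn{Y,e}=0.
\]
For the types $(4)$ and $(5)$, \eqref{cod} gives $\Ga_Y(1,2)=-C_{13Y}$. For type $(5)$ it also gives
\begin{equation}\label{G5}
\Ga_Y(1,3)=-C_{14Y},\qquad \Ga_Y(2,3)=\tfrac12(C_{33Y}-\rho_Y).
\end{equation}
These vanish for $Y=e_1,e_2$ by \eqref{chain} and Lemma \ref{types}.

Since $\Hess_yU$ vanishes on $\Kk\times\Kk$, it follows that the derivative of $(0,e,\pa_eU)$ along $Y\in\Kk$ lies in $\Pi$. So does $\pa_YZ$, by \eqref{slice}. Finally, along a line $x+\tau Z$ the vector $Z$ is constant, and $H$ becomes $H(I+\tau H)^{-1}$. So $\si$ is multiplied by an invertible polynomial in $\si$, and $\Pi$ is constant. Thus $\Pi$ is autoparallel.
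\end{proof}

Let $\pi$ be the projection to a local leaf space $B$, of dimension $\lceil m/2\rceil$. Then $f=\bar f\circ\pi$, and the maximal null subspace $W=\CC X+\hat\Pi$ is constant on the leaves. The space $\ker d\bar f$ is spanned by the frame vectors outside $\Kk$. The forms $\om_Y$ are computed from
\begin{equation}\label{table}
\inn{\pa_YX,P}=0,\quad \inn{\pa_YX,\hat e}=\inn{Y,e},\quad
\inn{\pa_YP,\hat e}=\inn{\si Y,e},\quad \inn{\pa_Y\hat e,\hat e'}=\Ga_Y(e,e').
\end{equation}
We extend $\pi$ off the boundary in one of two ways.

\emph{Odd $m$.} Here $\dim W=\dim B$. The line $\Pi^\perp/\Pi$ is canonically isomorphic to $\Lambda^m\CC^m$, so an orientation selects a unit vector $\nu$ in it. Represent $\nu$ by a vector field which is constant on the leaves. Extend $\pi$ by giving it the value $\pi(x)$ at $(x_0,x+\mathrm ix_0\nu)$. This is holomorphic near $x_0=0$, and independent of the representative. The vector
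\[
\xi=X(x_0,x+\mathrm ix_0\nu)=X(0,x)+\mathrm ix_0\hat\nu
\]
is orthogonal to $W$. So, for $x_0\neq0$, extension by homogeneity gives locally a map $\beta$ as in Lemma \ref{crit}, with
\begin{equation}\label{alpha}
\al_Y(v)=\om_Y(v,X)+\mathrm ix_0\theta_Y(v),\qquad \theta_Y(v):=\inn{\pa_Yv,\hat\nu}.
\end{equation}

\emph{Even $m$.} Here $\dim W=\dim B+1$. Let $W'\subset W$ be a subbundle of corank one over $B$ with $X(0,x)\notin W'_{\pi(x)}$. Then the equations $\xi\perp W'_b$ have non-singular Jacobian in $b$ at $\xi=X(0,x)$. Otherwise some non-zero $v\in W'$ would be orthogonal to $X$ and to all its $x$-derivatives, and so proportional to $X$. The implicit function theorem gives a map $\beta$ for the family $W'$, which is homogeneous of degree $0$ and extends $\pi$.

In either case, composition with $\bar f$ gives a local extension of $f$ if \eqref{star} holds.

\section{The extension theorem}\label{s:main}

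The two constructions together cover all types with $n\le5$.

\begin{theorem}\label{main}
Let $3\le m\le7$, and let $f:A\to\CC$ be real analytic on a connected open subset of $\RR^m$. Consider the equations
\begin{equation}\label{eqs}
E_j(f)=0\qquad(0\le2j\le m-2).
\end{equation}

{\rm(i)} If $m\ne6$, then $f$ has an extension if and only if \eqref{eqs} holds.

{\rm(ii)} If $m=6$, then \eqref{eqs} holds if and only if $f$ has an extension near each point of a dense open subset of $A$.

Every extension is real analytic across the boundary. For odd $m$ it is unique up to $x_0\mapsto-x_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{nec}, only existence remains to be proved. Assume \eqref{eqs}, with $f$ non-constant.

\smallskip
\emph{The case $m=3,5,7$.} If Proposition \ref{even} applies, then the even local extension is $\Dd f$, and $\kappa(\Dd f)=0$ everywhere by analytic continuation. The remaining types are $(1)$, $(3)$, $(3,2)$ and $(5)$. For each we check \eqref{star}, using \eqref{dP}, \eqref{table} and \eqref{alpha}. Up to a sign which plays no role, $\nu$ is the middle vector of the chain of odd length. Recall that a skew form vanishes on any subspace which meets its kernel in codimension at most one.

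\emph{Type $(1)$.} Here $W=\spn\{X,P\}$ and $\om_1=0$.

\emph{Type $(3)$.} Here $W=\spn\{X,P,\hat e_1\}$, and the directions are $e_2,e_3$. We have $\om_2=0$ and $P\in\ker\om_3$. Also $\pa_2P\in W$, so $P\in\ker\al_2$.

\emph{Type $(3,2)$.} Let $e_{1'},e_{2'}$ be the short chain. Here $W=\spn\{X,P,\hat e_1,\hat e_{1'}\}$, and the directions are $e_2,e_{2'},e_3$. By \eqref{cod} and \eqref{chain},
\[
\Ga_2(1,1')=-C_{122'}=0,\qquad \Ga_{2'}(1,1')=C_{1'2'2}=\rho_2,\qquad \Ga_2(1,2)=\rho_2 .
\]
So $\om_2=0$, and both $P$ and $\hat e_1-\rho_2X$ lie in $\ker\om_{2'}\cap\ker\theta_2$. Hence $\om_{2'}$ vanishes on $\ker\al_2$. Finally, $P$ lies in $\ker\al_2\cap\ker\al_{2'}\cap\ker\om_3$.

\emph{Type $(5)$.} Here $W=\spn\{X,P,\hat e_1,\hat e_2\}$, and the directions are $e_3,e_4,e_5$. Put
\[
K=\hat e_1-\rho_2X-C_{234}P,\qquad K'=\hat e_2-\rho_3X .
\]
By \eqref{G5} and Lemma \ref{types}(iii), $\om_3=0$ and $\ker\al_3=\ker\theta_3=\spn\{P,K,K'\}$. Since $\Ga_4(1,2)=\rho_2$, both $P$ and $K$ lie in $\ker\om_4$, so $\om_4$ vanishes on $\ker\al_3$. Next, $\theta_4(K)=-C_{144}-C_{234}=0$, so $K\in\ker\al_3\cap\ker\al_4$. Lastly,
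\[
\om_5(K,P)=0,\qquad \om_5(K,K')=\rho_3-C_{135}-C_{234}=0 ,
\]
so $\om_5$ vanishes on that plane.

In each case we obtain local extensions $\Dd f+\Nn g$ at all generic points. The construction depends only on the orientation, so $g$ is a single-valued holomorphic function on the generic set. By Proposition \ref{nec}(ii), $g^2$ is holomorphic on all of $\Aa$. Hence $g$ is locally bounded, and it extends to $\Aa$ by Riemann's theorem. Then $\Dd f+\Nn g$ is defined along all of $A$, and satisfies \eqref{hm} by analytic continuation.

\smallskip
\emph{The case $m=4$.} Identify $\CC^4$ with the $2\times2$ matrices, the quadratic form being the determinant. Where $Z\ne0$, the two null lines of the screen correspond to the image and the kernel of the rank-one matrix $Z$. Being nilpotent and self-adjoint, $\si$ annihilates one of these lines, and by analyticity it annihilates the same one throughout. Take this line as $\Kk$. Then $\Pi$ is determined by a ratio of entries of $Z$, so it extends holomorphically outside an analytic subset of $\Aa$ of codimension at least two. By continuity it is still autoparallel, and $f$ is constant on its leaves.

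The map $Y\mapsto\om_Y(X,\cdot)$ is injective on $TB$, because $\om_Y(X,\hat v)=\inn{Y,v}$ for $v\in\Pi$. So the forms $\om_Y$ span a plane in the three-dimensional space $\Lambda^2W^*$. Its annihilator is $\Lambda^2W'$ for a unique plane $W'\subset W$, and the same formula shows that $X\notin W'$. All the $\om_Y$ vanish on $W'$, so we obtain canonical local extensions. In particular $\Dd f$ has no logarithm. The resulting function $g$ extends across the set of codimension at least two, and we finish as before.

\smallskip
\emph{The case $m=6$.} Proposition \ref{even} covers every type except $(4)$. For that type $W=\spn\{X,P,\hat e_1,\hat e_2\}$. By \eqref{table}, $\om_3\ne0$ and the Pfaffian of $a\om_3+b\om_4$ is $-b^2$. So $\ker d\bar f$ has a local frame $Y,Y'$ on $B$ such that $\om_Y$ has rank two, $\om_{Y'}$ is non-degenerate, and $\om_Y\wedge\om_{Y'}=0$. The last condition says that $\om_{Y'}$ vanishes on the plane $\Lambda=\ker\om_Y$.

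For a section $K$ of $\Lambda$ we have $\pa_YK\in W^\perp=W$. Hence $K\mapsto\om_{Y'}(K,\pa_YK)$ is a well-defined quadratic form on $\Lambda$. Wherever its rank is locally constant, it has a nowhere-zero holomorphic isotropic section $K$. Put
\[
W'=\{v\in W:\om_{Y'}(K,v)=0\}\supset\Lambda .
\]
On $W'$ the form $\om_Y$ vanishes, and $K$ lies in the kernel of $\om_{Y'}$. Also $\pa_YK\in W'$, so $K\in\ker\al_Y$. Thus \eqref{star} holds for $W'$.

The vectors $X$ along a leaf span $W$, so $X\notin W'$ outside a proper analytic subset. Such subsets meet $\RR^6$ in nowhere dense sets, and (ii) follows.
\end{proof}

\section{Failure in dimension eight}\label{s:eight}

Any complex inner product space of dimension $m+2$ can be identified with $V$ so that a given non-zero null vector becomes $X(0,0)$. A holomorphic function $\Phi$ near that vector, homogeneous of degree $0$, then gives real-analytic functions $\phi=\Phi\circ X$ and $f=\phi(0,\cdot)$ near the origin. We use this to construct a function which satisfies all the necessary conditions of Proposition \ref{nec} and has no extension.

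\begin{theorem}\label{eight}
For $m=8$ there is a real-analytic function $\phi$ near the origin of $\RR^9$ with
\[
L\phi=0,\qquad \kappa(\phi)=O(x_0^8),
\]
such that $f=\phi(0,\cdot)$ is a submersion with no extension on any non-empty open set. In particular, \eqref{eqs} is not sufficient, even together with $\Delta^4f=0$.
\end{theorem}

\begin{proof}
\emph{Construction.} Let $[\cdot,\cdot]$ be the determinant on $\CC^2$. Let $c$ be a symmetric trilinear form on $\CC^2$ whose cubic has three distinct linear factors, and define trace-free operators $c_t$ by $[c_tx,y]=c(t,x,y)$. Write the points of $\CC^{10}$ as $\xi=(a,b,r,q,\beta,\al)$, with $r,q\in\CC$ and the other components in $\CC^2$. Put
\[
s=2\bigl([a,\al]+[b,\beta]+rq\bigr),\qquad d=[a,b].
\]
For $t\in\CC^2$, the operators
\begin{gather*}
M_t\xi=(0,\ c_ta,\ [t,a],\ [t,b],\ rt,\ c_t\beta+qt),\\
M'\xi=(0,0,0,0,a,b),\qquad M''\xi=(0,0,0,0,0,a)
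\end{gather*}
are skew. They satisfy $M_tM_{t'}-M_{t'}M_t=-[t,t']M'$, and $M'$, $M''$ commute with all of them. The orbits of the resulting four-dimensional group are transverse to
\[
\Sigma=\{\beta=\al=0,\ rd\ne0\}.
\]
Near $\Sigma$, write $\xi=e^{M_t}e^{zM'+wM''}\xi'$ with $\xi'\in\Sigma$, and define
\[
\Phi(\xi)=w-\frac{q(\xi')^2}{2d(\xi')} .
\]
This function is homogeneous of degree $0$. It is invariant under $M_t$ and $M'$, and has derivative $1$ along $M''$.

These properties determine the components $(v_a,v_b,v_r,v_q,v_\beta,v_\al)$ of $\na\Phi$ on $\Sigma$. With $k=q^2/(2d^2)$, differentiation along $\Sigma$ gives
\[
v_\al=kb,\qquad v_\beta=-ka,\qquad v_r=-q/d,\qquad v_q=0 .
\]
Differentiation along the orbits gives
\[
[v_a,a]=1,\qquad [v_a,b]+[v_b,a]=0,\qquad qv_a+rv_b=kc_aa-qb/d .
\]
Hence, with $\mu=-k\,c(a,a,a)/(rd)$,
\[
v_a=-b/d+\mu a,\qquad rv_b=kc_aa-q\mu a .
\]
By the symmetry of the Hessian,
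\[
\tfrac12\Box\Phi=\dv_av_a+\dv_bv_b+\pa_rv_r=2\mu-2\mu+0=0 .
\]
Also $|\na\Phi|^2=-q^4c(a,a,a)/(rd^4)$, and $s=2rq$ on $\Sigma$. By invariance, $\Box\Phi=0$ and $|\na\Phi|^2=O(s^4)$ near $\Sigma$. Taking a null point of $\Sigma$, we obtain $\phi$. There $\na\Phi$ is not proportional to $\xi$, so $f$ is a submersion.

\smallskip
\emph{A defining function.} Suppose that $f$ has an extension on some open set. By Proposition \ref{nec}, it corresponds to a holomorphic function $\Phi'=\Phi+O(s^4)$ with $\Box\Phi'=|\na\Phi'|^2=0$. After applying the group and subtracting a constant, we may assume that $\Phi'$ is defined near a point $(a_0,b_0,r_0,0,0,0)$ of $\Sigma$.

By the proof of Lemma \ref{nil}, $\Hess\Phi'$ is nilpotent. Put $G=d(\xi')\Phi'$ and $R=\Hess G$. Where $G=0$, the operator $R$ preserves $\CC\na G$ and its orthogonal space, and is nilpotent on their quotient. Therefore
\begin{equation}\label{closed}
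R\,\na G=\tfrac12(\tr R)\na G,\qquad \det(\la I-R)=\la^8\bigl(\la-\tfrac12\tr R\bigr)^2 .
\end{equation}

Give $a,b,r,q,\beta,\al$ the weights $-1,0,0,1,1,2$, and give $t$ weight $1$. Let $\mm_j$ be the ideal of germs generated by the monomials in $q,\beta,\al$ of weight at least $j$. With $F=[\al,b]-\frac12q^2$ we have $d(\xi')\Phi=F(e^{-M_t}\xi)$. Since $s\in\mm_1$, this equals $G$ modulo $\mm_4$.

The polynomial $F(e^{-M_t}\xi)$ in $(t,\xi)$ has weight $2$. Its part independent of $a$ is
\[
F-c(t,\beta,b)+\tfrac12r\,c(t,t,b),
\]
which is stationary in $t$ at $t=\beta/r$. Its part linear in $a$ is $c(t,a,\al)$ plus terms at least quadratic in $t$.

Now $t(\xi)\in\mm_1$. The last two components of $e^{-M_t}\xi$ are $za$ and $z\,b(\xi')+wa$. The second lies in $\mm_2$, so $z\in\mm_2$, and the first then gives $t\equiv\beta/r$ modulo $\mm_2$. Consequently
\begin{equation}\label{G}
G\equiv F-\frac{c(\beta,\beta,b)}{2r}+\frac{c(\beta,a,\al)}r+G_1\pmod{\mm_4},
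\end{equation}
where $G_1$ has weight $2$, is linear in $a$, and is at least quadratic in $\beta$.

\smallskip
\emph{Rescaling.} Let $\delta_\epsilon$ multiply each coordinate of weight $j$ by $\epsilon^j$. It multiplies $s$ by $\epsilon$, so $G_\epsilon=\epsilon^{-2}G\circ\delta_\epsilon$ also satisfies \eqref{closed} on its zero set. Fix $\al_0$ with $[\al_0,b_0]=\frac12$. By \eqref{G} and the implicit function theorem, $G_\epsilon$ vanishes at points $(\epsilon a_0,b_0,r_0,1,0,\al_\epsilon)$ with $\al_\epsilon\to\al_0$.

A term of $G$ in $\mm_4$ contributes $\epsilon^2\psi(\epsilon,a/\epsilon,b,r,q,\beta,\al)$ to $G_\epsilon$, with $\psi$ holomorphic. In the limit it affects only the second derivatives in $a$. So the $2$-jets of $G_\epsilon$ at these points converge to the $2$-jet at $(0,b_0,r_0,1,0,\al_0)$ of
\[
F+\frac1r\Bigl(-\tfrac12c(\beta,\beta,b)+c(\beta,a,\al)+\tfrac12[\Theta a,a]\Bigr),
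\]
for some trace-free operator $\Theta$. The limiting Hessian $R$ has trace zero. By \eqref{closed}, it is nilpotent and annihilates the gradient.

\smallskip
\emph{The contradiction.} Drop the subscripts $0$. On the $(a,\beta)$-subspace, $rR^2$ is the operator
\[
J(x,y)=(-c_\al x+c_by,\ \Theta x+c_\al y).
\]
The condition on the gradient reads $\Theta b=-c_\al\al$. Define $\ga_0,\dots,\ga_3$ by
\[
c(v,v,v)=[b,\al]\,\textstyle\sum_i\binom3i\ga_i\zeta^{3-i}\eta^i\qquad(v=\zeta b+\eta\al).
\]
Then $c_bb=\ga_1b-\ga_0\al$, $c_b\al=\ga_2b-\ga_1\al$ and $c_\al\al=\ga_3b-\ga_2\al$. As $\Theta$ is trace-free, $\Theta\al=-\ga_4b+\ga_3\al$ for some $\ga_4$. The span of $(0,b)$, $(-b,\al)$, $(-\al,0)$ is invariant under $J$, which has there the matrix
\[
\begin{pmatrix}\ga_2&2\ga_3&\ga_4\\-\ga_1&-2\ga_2&-\ga_3\\ \ga_0&2\ga_1&\ga_2\end{pmatrix}.
\]
Nilpotency gives
\[
\ga_0\ga_4-4\ga_1\ga_3+3\ga_2^2=0,\qquad \det(\ga_{i+j})_{0\le i,j\le2}=0 .
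\]
These are the two basic invariants of the quartic $\sum\binom4i\ga_i\zeta^{4-i}\eta^i$. They vanish together exactly when it is divisible by the cube of a linear form (see Olver 1999, Chapter 2). Its $\zeta$-derivative is then divisible by a square. But that derivative is a non-zero multiple of $c(v,v,v)$, which has distinct factors.
\end{proof}

\section{Examples}\label{s:ex}

The first three examples show that none of the equations \eqref{eqs} follows from the preceding ones.

\begin{example}
The function $f=\mathrm ix_1+\sqrt{x_2^2+x_3^2}$ satisfies $E_0=0$, and its Hessian has just one non-zero eigenvalue, which is simple. By Lemma \ref{nil}, $E_1\not\equiv0$ for every $m\ge4$.
\end{example}

\begin{example}\label{cartan}
For $m=6$, take $V=\mathfrak{sl}(3,\CC)$ with $s=\tr\xi^2$. The cubic $F=\tr\xi^3$ satisfies $\Box F=0$ and $|\na F|^2=\frac32s^2$. Near a regular nilpotent element, define $\Phi=c$ by $G(\xi,c):=F(e^{cM}\xi)=0$, where the skew operator $M$ is chosen so that $G_c\ne0$. Implicit differentiation gives
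\[
|\na\Phi|^2=\tfrac32s^2/G_c^2,\qquad \Box\Phi=-G_{cc}|\na\Phi|^2/G_c .
\]
So $E_0=E_1=0$, while $E_2$ is nowhere zero.
\end{example}

In the next two examples we start from a family $Q(z)$ and a null vector $\xi_0\in T^\perp$ with $p(\xi_0)\ne0$. We apply Lemma \ref{env} to $e^{cM}Q(z)$, where $M$ is skew and $\inn{\xi_0,MQ}\ne0$. In both cases $\Box\Phi=s\chi$ with $\chi$ holomorphic of degree $-4$. Then $\Phi-s^2\chi/(4(m-4))$ is harmonic modulo $s^2$, whence
\begin{equation}\label{chi}
E_0=E_1=0,\qquad E_2=-\inn{\na\Phi,\na\chi}/(2(m-4)).
\end{equation}
We write $(v\wedge v')\xi=\inn{v',\xi}v-\inn{v,\xi}v'$. Inner products of basis vectors which are not listed are zero.

\begin{example}
For $m=7$, take a basis $u_0,\dots,u_4,a,b,a^*,b^*$ with $\inn{u_i,u_{4-i}}=(-1)^i$ and $\inn{a,a^*}=\inn{b,b^*}=1$. The operators
\[
M_1=u_1\wedge u_4-u_2\wedge u_3+b\wedge a^*,\quad
M_2=2u_2\wedge a^*+u_3\wedge b^*,\quad
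M_3=u_3\wedge a^*+u_4\wedge b^*
\]
span a Heisenberg algebra with centre $\CC M_3$. Let $Q(\tau,z)=\exp(\sum z_iM_i)(a+\tau u_0)$, with $\tau\ne0$. By invariance we may compute at $z=0$. Up to scale, the vectors of $T^\perp$ near $\xi_0=b-\tau u_1$ are
\[
\xi=b-\tau u_1+\epsilon(u_3+\tau b^*)+yQ+y'u_0,\qquad s=4\tau\epsilon .
\]
With $v=2\tau y+y'$,
\[
p=\det\begin{pmatrix}0&-\epsilon&0&-1\\-\epsilon&0&2\tau&v\\0&2\tau&-4y&0\\-1&v&0&0\end{pmatrix}=4\tau^2-8\epsilon yv .
\]
So $s$ divides $\pa_Qp$, and $\pa_Q^2p=-8s$. By \eqref{chi}, $E_2$ is nowhere zero.
\end{example}

The last example shows that the dense open set in Theorem \ref{main}(ii) cannot be replaced by $A$, even for submersions.

\begin{example}
For $m=6$, take a basis $a_i,b_i,a_i^*,b_i^*$ $(i=1,2)$ with $\inn{a_i,a_i^*}=\inn{b_i,b_i^*}=1$. The operators
\[
M_1(t)=b_1\wedge a_1^*+t\,b_2\wedge a_2^*+b_2^*\wedge b_1^*,\qquad M_2=b_1^*\wedge a_1^*+b_2^*\wedge a_2^*
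\]
commute. Let $G'=GM_1$, $G(0)=I$, and $Q(\tau,t,z)=G(t)e^{zM_2}(a_1+\tau a_2)$. We work near $\tau=t=z=0$ and $\xi_0=b_2$. In the frame $G(t)e^{zM_2}$, the vectors of $T^\perp$ are, up to scale,
\[
\xi=b_2-\tau b_1+\epsilon(b_2^*-t\tau b_1^*)+yQ+y'a_2 .
\]
With $\mu=1+t\tau^2$, we find $s=2\mu\epsilon$ and $p=-\mu-\tau\epsilon-2t\epsilon(\mu y+t\tau y')$. So $\pa_Qp=-ts$, and $\chi$ is $t$ times a unit. By \eqref{chi}, the equations \eqref{eqs} hold. We claim that $f$ has no extension near the origin.

For a solution $\psi$ of $\kappa(\psi)=0$ in $\CC^7$ which is even in $x_0$, let $\widetilde Z$ be its full gradient and put $\tilde\rho=\pa_0\psi/x_0$. Let $S(\psi)$ be the operator induced by $\Hess\psi-\tilde\rho I$ on the five-dimensional screen of $\widetilde Z$.

For $\psi=\phi=\Phi\circ X$ we have $\na\Phi=dX(\widetilde Z)-\tilde\rho X$, and this is proportional to $Q$. So the fibres of $(\Phi,\tau,t,z)$ are tangent to the kernel of $S(\phi)$, which therefore has rank at most $3$. At $x_0=0$ we have $\na\Phi=P$ and $X\notin T$, so $\si$ has rank $3$, that is, type $(4)$.

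An extension would have the form $\phi'=\phi-x_0^4\chi/8+O(x_0^6)$. The operator $S(\phi')$ has trace $L\phi'=0$, so it is the shear of $\phi'$. It is nilpotent by Lemma \ref{nil}, since $\pa_{\widetilde Z}\tilde\rho=-\tilde\rho^2$.

Choose frames $e_0,\dots,e_4$ for the two screens which agree modulo $x_0^3$, and which reduce at $x_0=0$ to $\pa_0$ and a chain of $\si$. Consider the symmetric matrix of the form $\inn{(S(\phi')-\la)\,\cdot,\cdot}$. Let $D_{ij}(\la)$ be the minor without row $i$ and column $j$. Let $D(\la)$ be the minor on $e_2,e_3,e_4$, which is a unit.

At $x_0=0$ we have $D_{11}=-\la D$. Comparison with $S(\phi)$, whose $4\times4$ minors vanish, gives $D_{11}(0)=-\chi x_0^2D+O(x_0^3)$. So $D_{11}$ has a holomorphic root $\la=-\chi x_0^2+O(x_0^3)$. By Jacobi's identity for minors, $D_{00}D_{11}-D_{01}^2$ is $D$ times the full determinant, which is a unit times $\la^5$. Substituting the root and taking the coefficient of $x_0^{10}$, we find that, on the boundary, $\chi^5$ is a unit times a square. This is impossible, since $t$ vanishes there to first order.
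\end{example}

\section{Notes and comments}

\noindent\emph{Section} \ref{s:exp}.
The expansion is standard; see Graham and Zworski (2003). The substitution $v=x_0^{-m}(\phi-\Dd f)$ is the correspondence principle of Weinstein (1953). For $m=3$, the extensions $\phi(\pm x_0,x)$ belong to the two orientations, and earlier uniqueness statements should be read with an orientation fixed.

\medskip\noindent\emph{Section} \ref{s:shear}.
The identity $\pa_ZH=-H^2$ is the flat case of the Sachs equations; compare Baird and Wood (2003, Section 3).

\medskip\noindent\emph{Section} \ref{s:fol}.
The idea of extending $f$ along null subspaces is that of Baird and Wood (1998), and our construction for odd $m$ reduces to theirs when $m=3$. Families of null subspaces were used to produce harmonic morphisms in higher dimensions by Baird and Wood (1995) and, on hyperbolic spaces, by Svensson (2003). Lemma \ref{crit} is a calculation of the same kind. For the twistor theory of such foliations, see Taghavi-Chabert (2017).

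\medskip\noindent\emph{Section} \ref{s:main}.
Ghandour and Ou (2018) study maps which pull back harmonic functions to biharmonic ones. In the complex-valued case they characterize them by $E_0=\Delta^2f=\Delta^2(f^2)=0$. When $m=4$ and $E_0=0$, we have $\Delta^2(f^2)=2f\Delta^2f+8E_1$. So the real-analytic maps of this kind on domains of $\RR^4$ are exactly the real-analytic boundary values of harmonic morphisms on hyperbolic $5$-space.

\medskip\noindent\emph{Section} \ref{s:eight}.
For $m\ge8$ we have the necessary conditions of Proposition \ref{nec} and the sufficient conditions of Proposition \ref{even}, but no characterization. We do not know whether \eqref{eqs} fails to be sufficient for every $m\ge9$.

\medskip\noindent\emph{Section} \ref{s:ex}.
The cubic in Example \ref{cartan} is one of the isoparametric polynomials of Cartan (1939).

\section{References}

{\small\parindent=-2em \leftskip=2em \par
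\hspace*{-2em}Baird, P. and Pantilie, R. (2009). Harmonic morphisms on heaven spaces. \emph{Bull. London Math. Soc.}, \textbf{41}, 198--204. arXiv:0709.0672.

Baird, P. and Wood, J. C. (1995). Hermitian structures and harmonic morphisms in higher dimensional Euclidean spaces. \emph{Internat. J. Math.}, \textbf{6}, 161--92.

Baird, P. and Wood, J. C. (1998). Harmonic morphisms, conformal foliations and shear-free ray congruences. \emph{Bull. Belg. Math. Soc.}, \textbf{5}, 549--64.

Baird, P. and Wood, J. C. (2003). Harmonic morphisms and shear-free ray congruences. arXiv:math/0306390.

Cartan, \'E. (1939). Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques. \emph{Math. Z.}, \textbf{45}, 335--67.

Fuglede, B. (1978). Harmonic morphisms between Riemannian manifolds. \emph{Ann. Inst. Fourier (Grenoble)}, \textbf{28} (2), 107--44.

Gantmacher, F. R. (1959). \emph{The theory of matrices}, vol.~2. Chelsea, New York.

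Ghandour, E. and Ou, Y.-L. (2018). Generalized harmonic morphisms and horizontally weakly conformal biharmonic maps. \emph{J. Math. Anal. Appl.}, \textbf{464}, 924--38. arXiv:1712.03593.

Graham, C. R. and Zworski, M. (2003). Scattering matrix in conformal geometry. \emph{Invent. Math.}, \textbf{152}, 89--118.

Ishihara, T. (1979). A mapping of Riemannian manifolds which preserves harmonic functions. \emph{J. Math. Kyoto Univ.}, \textbf{19}, 215--29.

Olver, P. J. (1999). \emph{Classical invariant theory}. Cambridge University Press, Cambridge.

Svensson, M. (2003). Harmonic morphisms from even-dimensional hyperbolic spaces. \emph{Math. Scand.}, \textbf{92}, 246--60.

Taghavi-Chabert, A. (2017). Twistor geometry of null foliations in complex Euclidean space. \emph{SIGMA}, \textbf{13}, 005. arXiv:1505.06938.

Weinstein, A. (1953). Generalized axially symmetric potential theory. \emph{Bull. Amer. Math. Soc.}, \textbf{59}, 20--38.
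\par}

\end{document}
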